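\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\title[Critical points with prescribed energy by steepest descent]
{Critical points with prescribed energy by steepest descent: an elementary proof of existence, multiplicity and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos Quoirin, Siciliano and Silva gave conditions under which a family of even functionals $\Phi_\mu=I_1-\mu I_2$ has infinitely many couples $(\mu_{n,c},\pm u_{n,c})$ solving
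$$\Phi_\mu'(u)=0,\quad \Phi_\mu(u)=c$$
for a given $c$. Their proof rests on the Ljusternik--Schnirelman theorem for $C^1$ manifolds. We prove their theorem directly, by iterating one explicit steepest descent step on the unit sphere. No minimax theorem, variational principle, flow or partition of unity is used. The same step yields their second theorem, on the monotonicity and local Lipschitz continuity of $c\mapsto\mu_{n,c}$, under fewer hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solutions of many nonlinear elliptic equations are the critical points of an energy functional. If the equation contains a parameter, one can prescribe the energy and treat the parameter as an unknown. For $\Phi_\mu:=I_1-\mu I_2$ this leads to the system
\begin{equation}\label{ef}
\Phi_\mu'(u)=0,\quad \Phi_\mu(u)=c,
\end{equation}
where $c\in\R$ is given and $(\mu,u)\in\R\times(X\setminus\{0\})$ is sought. A model case is
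$$\Phi_\mu(u)=\frac1p\|\nabla u\|_p^p-\frac{\mu}{q}\|u\|_q^q-\frac1r\|u\|_r^r,\quad u\in W_0^{1,p}(\Omega),$$
the energy of the Dirichlet problem for $-\Delta_pu=\mu|u|^{q-2}u+|u|^{r-2}u$.

Using Il'yasov's nonlinear generalized Rayleigh quotient \cite{I}, problem \eqref{ef} was treated for $c=0$ in \cite{QSS}, and for general $c$ by Ramos Quoirin, Siciliano and Silva in \cite{RSS}. The purpose of this note is to give an elementary proof of the main abstract theorem of \cite{RSS}. The hypotheses of that theorem are checked for concrete equations in \cite[Sections 4--6]{RSS}, and we do not revisit this part.

We keep the setting of \cite{RSS}. Thus $X$ is an infinite-dimensional, uniformly convex real Banach space whose norm is $C^1$ away from $0$, and $S$ is its unit sphere. The functionals $I_1,I_2\in C^1(X)$ are even, and $I_2$ has no zero in $X\setminus\{0\}$.

\subsection{Main abstract result}
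For $u\ne0$ and $t>0$, define the Rayleigh quotient and its fibering map by
$$\mu(c,u):=\frac{I_1(u)-c}{I_2(u)},\qquad \psi_{c,u}(t):=\mu(c,tu).$$
The first hypothesis selects one point on each ray.

\begin{enumerate}[label=(H1)]
\item There is an open set $\I\subset\R$ such that $(c,u,t)\mapsto\psi_{c,u}'(t)$ is $C^1$ on $\I\times(X\setminus\{0\})\times(0,\infty)$. Moreover, either each $\psi_{c,u}$ with $c\in\I$, $u\neq0$ has exactly one nondegenerate local minimizer, or each of them has exactly one nondegenerate local maximizer.
\end{enumerate}

Fix one alternative that holds, call the corresponding point $t(c,u)$, and put
$$\Lambda(c,u):=\mu(c,t(c,u)u).$$
Let $\F_n$ be the family of compact symmetric sets $F\subset S$ of Krasnoselskii genus at least $n$. Explicitly, $F\ne\emptyset$ and every odd continuous map $F\to\R^{n-1}$ has a zero. The second hypothesis concerns a given $c\in\I$.

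\begin{enumerate}[label=(H2)]
\item The restriction $\Lambda(c,\cdot)|_S$ is bounded below (resp.\ above), and for each $n\ge1$ it satisfies the Palais--Smale condition at
$$\mu_{n,c}:=\inf_{F\in\F_n}\max_{u\in F}\Lambda(c,u)\qquad\Big(\text{resp. }\ \mu_{n,c}:=\sup_{F\in\F_n}\min_{u\in F}\Lambda(c,u)\Big).$$
\end{enumerate}

The Palais--Smale condition at a level means that a sequence in $S$ has a convergent subsequence whenever the functional tends to that level along it and its derivative tends to $0$. The following is \cite[Theorem 1.2]{RSS}.

\begin{theorem}\label{T1}
Assume {\rm(H1)} and fix $c\in\I$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Suppose that, for all $u\neq0$, the map $\psi_{c,u}$ has no critical point other than $t(c,u)$. If $\Lambda(c,\cdot)$ is bounded below, then \eqref{ef} has no solution with $\mu<\mu_{1,c}=\inf_{u\ne0}\Lambda(c,u)$. If it is bounded above, then \eqref{ef} has no solution with $\mu>\mu_{1,c}=\sup_{u\ne0}\Lambda(c,u)$.
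\item Under {\rm(H2)} there are pairwise distinct pairs $\pm u_{n,c}\in X\setminus\{0\}$, $n\ge1$, with
$$\Phi_{\mu_{n,c}}'(\pm u_{n,c})=0,\qquad \Phi_{\mu_{n,c}}(\pm u_{n,c})=c.$$
If moreover $\Lambda(c,w_k)\to+\infty$ for every sequence $\{w_k\}\subset S$ with $w_k\rightharpoonup0$, then $\mu_{n,c}\to+\infty$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{RSS} shows that $S$ is a natural constraint for $\Lambda(c,\cdot)$, and then obtains (2) from two outside results: the Ljusternik--Schnirelman theorem on $C^1$ manifolds \cite{G,Sz}, and \cite[Lemma A.1]{QSS}. The later Nehari manifold approach of \cite{LRS} relies on the same two results. The difficulty lies in the first one. Since $S$ is only $C^1$, the usual pseudo-gradient flow on the manifold is not available, and Szulkin \cite{Sz} instead applies Ekeland's principle to a space of compact sets.

We avoid this theory by two observations. First, $\Lambda(c,\cdot)$ is constant on rays, so one may leave $S$ along a straight segment and project back at no cost. Second, by uniform convexity the direction of steepest descent is continuous. Continuity is not enough to define a flow, but it is enough to define a discrete step (Lemma \ref{step}). The minimax argument then reduces to intersecting nested compact sets and summing a telescoping series (Proposition \ref{orbit}).

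Several ingredients are not new. Lemma \ref{red} and the proof of (1) are the computations of \cite{RSS}, repeated for completeness. Explicit steps built from the duality map occur in the classical theory of nonlinear eigenvalue problems, under uniform continuity assumptions on the derivatives \cite{A,Z}. Locally uniform step sizes are used in mountain pass algorithms, see \cite{GT}. Bounding the displacement by the decrease of the functional is the idea of Caristi's theorem \cite{C}, and it is combined with iteration in the deformation theory of \cite{CDM}. The statement of Proposition \ref{orbit} is of a known type \cite{G}, and the arguments involving the genus are standard. Our contribution is the short way of putting these together, and the argument in Subsection \ref{ss2}.

\subsection{Energy curves}
To let $c$ vary, \cite{RSS} uses the following compactness condition.

\begin{enumerate}[label=(PSG),leftmargin=*]
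\item A sequence $\{u_k\}\subset S$ has a convergent subsequence whenever, for some $c_k\to c\in\I$, the numbers $\Lambda(c_k,u_k)$ are bounded and the derivative of $\Lambda(c_k,\cdot)|_S$ at $u_k$ tends to $0$.
\end{enumerate}

Since $X\setminus\{0\}$ is connected, $I_2$ has a constant sign $\sigma\in\{1,-1\}$ there.

\begin{theorem}\label{T2}
Assume {\rm(H1)}, {\rm(PSG)}, and that the same alternative of {\rm(H2)} holds for all $c\in\I$. Let $n\ge1$. Then every point of $\I$ has a neighbourhood $J$ on which, for some constants $0<m<L$,
\begin{equation}\label{lip}
m(b-a)\le\sigma\,(\mu_{n,a}-\mu_{n,b})\le L(b-a)\qquad\text{for all } a<b\text{ in }J.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{T2} contains \cite[Theorem 1.4]{RSS}. That result has a further hypothesis (H3), which requires $c\mapsto\Lambda(c,u)$ to be monotone on $\I$ and imposes bounds on $\Lambda$ and $\partial_c\Lambda$. The bounds are not needed. The monotonicity matters only when $\I$ is disconnected: it makes $c\mapsto\mu_{n,c}$ monotone on the whole of $\I$, and \eqref{lip} then makes it strictly so.
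\end{remark}

\subsection*{Outline of the paper}
Section \ref{s2} constructs the descent step and deduces Theorems \ref{T1} and \ref{T2} from it. Two textbook facts are proved in the Appendix. Beyond calculus, we use only the implicit function theorem, the theorems of Hahn--Banach, Tietze and Borsuk--Ulam, and the fact that bounded sequences in a uniformly convex Banach space have weakly convergent subsequences.

\subsection*{Notation}
\begin{itemize}
\item $\partial_u\Lambda(c,u)\in X^*$ is the full derivative of $\Lambda(c,\cdot)$ on $X\setminus\{0\}$. The derivative of $\Lambda(c,\cdot)|_S$ is a restriction of it, so (H2) and (PSG) apply to sequences along which $\partial_u\Lambda\to0$.
\item $\I\times X$ carries the distance $\max\{|c-c'|,\|u-u'\|\}$, and $B(p,\rho)$ is an open ball in this space.
\item $\rightharpoonup$ denotes weak convergence, and $x^+:=\max\{x,0\}$.
\end{itemize}

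\section{Proof of the abstract results}\label{s2}

Hypothesis (H1) is in force in this section. The quotient rule gives
\begin{equation}\label{dmu}
\partial_u\mu(c,u)=\frac{\Phi'_{\mu(c,u)}(u)}{I_2(u)},\qquad \partial_c\mu(c,u)=-\frac1{I_2(u)}.
\end{equation}

\begin{lemma}\label{red}
The functional $\Lambda$ is $C^1$ on $\I\times(X\setminus\{0\})$, and $\Lambda(c,\lambda u)=\Lambda(c,u)$ for all $\lambda\neq0$. With $t=t(c,u)$,
\begin{equation}\label{dL}
\Phi_{\Lambda(c,u)}(tu)=c,\qquad \partial_u\Lambda(c,u)=\frac{t\,\Phi'_{\Lambda(c,u)}(tu)}{I_2(tu)},\qquad \partial_c\Lambda(c,u)=-\frac1{I_2(tu)}.
\end{equation}
\end{lemma}

\begin{proof}
The implicit function theorem continues $t(c,u)$ to a local $C^1$ branch of zeros of $\psi'$, along which $\psi''$ keeps its sign. By the uniqueness in (H1) this branch is $t$. Hence $t$ and $\Lambda$ are $C^1$. Uniqueness and the identity $\psi_{c,\lambda u}(\tau)=\psi_{c,u}(|\lambda|\tau)$ give $\Lambda(c,\lambda u)=\Lambda(c,u)$.

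The first formula in \eqref{dL} is the definition of $\Lambda$. The other two follow from \eqref{dmu} and the chain rule, in which the derivatives of $t$ are multiplied by $\partial_u\mu(c,tu)u=\psi_{c,u}'(t)=0$.
\end{proof}

We now define the descent step $T$ and its length $s$.

\begin{lemma}\label{step}
For every $\delta>0$ there are continuous maps $s:\I\times S\to[0,\frac12]$ and $T:\I\times S\to S$, with $T$ odd in $u$, such that for all $p=(c,u)\in\I\times S$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $s(p)=0$ if and only if $\|\partial_u\Lambda(p)\|\le2\delta$;
\item $\|T(p)-u\|\le2s(p)$;
\item $\Lambda(c,T(p))\le\Lambda(c,u)-\delta s(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(p)$ be the largest $\rho\le\frac12$ such that
$$\|\partial_u\Lambda(q)-\partial_u\Lambda(q')\|\le\delta\qquad\text{for all }q,q'\in B(p,\rho).$$
Since $\partial_u\Lambda$ is continuous and odd in $u$, the function $r$ is positive and even in $u$. It is $1$-Lipschitz, because $B(p',\rho-d)\subset B(p,\rho)$ when $p$ and $p'$ are at distance $d<\rho$.

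For $\ell\in X^*\setminus\{0\}$ let $j(\ell)\in S$ be the vector with $\ell(j(\ell))=\|\ell\|$. The map $j$ is odd and continuous by Lemma \ref{dual}. Set
$$s(p):=\min\big\{r(p),(\|\partial_u\Lambda(p)\|-2\delta)^+\big\},\qquad y:=u-s(p)\,j(\partial_u\Lambda(p)),\qquad T(p):=\frac{y}{\|y\|},$$
with $y:=u$ if $s(p)=0$. As $\|y-u\|=s(p)\le\frac12$, the vector $y$ is nonzero and depends continuously on $p$, also where $s$ vanishes. So $T$ is continuous and odd in $u$.

Property (i) holds because $r>0$. Property (ii) follows from $\|T(p)-y\|=\big|1-\|y\|\big|\le s(p)$. For (iii) we may assume $s(p)>0$. The mean value theorem gives $z$ with $\|z-u\|<s(p)\le r(p)$ and
$$\Lambda(c,u)-\Lambda(c,y)=s(p)\,\partial_u\Lambda(c,z)\,j(\partial_u\Lambda(p))\ge s(p)\big(\|\partial_u\Lambda(p)\|-\delta\big)\ge\delta s(p).$$
Finally, $\Lambda(c,T(p))=\Lambda(c,y)$ by Lemma \ref{red}.
\end{proof}

\begin{proposition}\label{orbit}
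Suppose that $\Lambda(c,\cdot)$ is bounded below. Let $\delta>0$, and let $F\in\F_n$ satisfy $\max_F\Lambda(c,\cdot)\le\mu_{n,c}+\delta^2$. Then there is $x\in S$ with
$$\mu_{n,c}\le\Lambda(c,x)\le\mu_{n,c}+\delta^2,\qquad\|\partial_u\Lambda(c,x)\|\le2\delta,\qquad\operatorname{dist}(x,F)\le2\delta.$$
\end{proposition}

\begin{proof}
Let $T^k$ be the $k$-th iterate of $T(c,\cdot)$. It is odd and continuous, so $T^k(F)\in\F_n$ by Lemma \ref{genus}. Hence the compact sets
$$\{u\in F:\ \Lambda(c,T^ku)\ge\mu_{n,c}\},\qquad k\ge0,$$
are nonempty. They are nested by Lemma \ref{step}(iii), so they have a common point $u$. By (ii) and (iii), its orbit $u_k:=T^ku$ satisfies
$$\sum_{k\ge0}\|u_{k+1}-u_k\|\le2\sum_{k\ge0}s(c,u_k)\le\frac2\delta\big(\Lambda(c,u)-\mu_{n,c}\big)\le2\delta.$$
Thus $u_k$ converges to some $x\in S$ with $\|x-u\|\le2\delta$ and $\mu_{n,c}\le\Lambda(c,x)\le\Lambda(c,u)$. Moreover $s(c,x)=\lim s(c,u_k)=0$, so $\|\partial_u\Lambda(c,x)\|\le2\delta$ by (i).
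\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(1) If $(\mu,u)$ solves \eqref{ef}, then $\mu=\psi_{c,u}(1)$, and $\psi_{c,u}'(1)=0$ by \eqref{dmu}. Hence $t(c,u)=1$ and $\mu=\Lambda(c,u)$. The formulas for $\mu_{1,c}$ hold because $\{v,-v\}\in\F_1$ for every $v\in S$.

\smallskip
(2) \emph{Existence.} Replacing $I_2$ by $-I_2$ changes the signs of $\mu$ and $\Lambda$. For existence and multiplicity we may therefore assume that $\Lambda(c,\cdot)$ is bounded below. The numbers $\mu_{n,c}$ are then nondecreasing in $n$, and they are finite because $\F_n\neq\emptyset$. For each $\delta>0$ choose $F$ as in Proposition \ref{orbit}, and let $x_\delta$ be the resulting point. By (H2), along some sequence $\delta\to0$ these points converge to an element of
$$K_n:=\{x\in S:\ \Lambda(c,x)=\mu_{n,c},\ \partial_u\Lambda(c,x)=0\}.$$
By \eqref{dL}, each $x\in K_n$ gives the solutions $(\mu_{n,c},\pm t(c,x)x)$ of \eqref{ef}.

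\smallskip
\emph{Multiplicity.} Suppose that $\mu_{n,c}=\mu_{n+1,c}$, and let $\ell\in X^*$. By Lemma \ref{genus}, in the previous argument we can take $F=G\cap\ker\ell$, where $G\in\F_{n+1}$ and $\max_G\Lambda(c,\cdot)\le\mu_{n,c}+\delta^2$. Then $\operatorname{dist}(x_\delta,\ker\ell)\le2\delta$, so $\ell$ vanishes at some point of $K_n$. Since $X^*$ is not a finite union of proper subspaces $\{\ell:\ell(x)=0\}$, the set $K_n$ is infinite.

Every repeated level thus carries infinitely many critical points. We can therefore choose $x_n\in K_n$ inductively so that the pairs $\pm x_n$ are distinct, and set $u_{n,c}:=t(c,x_n)x_n$.

\smallskip
\emph{Divergence.} Suppose that $\mu_{n,c}\not\to+\infty$. In either alternative of (H2) there are $M\in\R$ and sets $F_n\in\F_n$ with $\Lambda(c,\cdot)\le M$ on all of them. The closed span $Y$ of $\bigcup_nF_n$ is separable, so by Hahn--Banach there are $\ell_1,\ell_2,\ldots\in X^*$ with no common zero in $Y\setminus\{0\}$. The odd map $(\ell_1,\dots,\ell_n)$ vanishes at some $w_n\in F_{n+1}$. A subsequence of $\{w_n\}$ converges weakly. Its limit lies in $Y$ and is annihilated by every $\ell_i$, so it is $0$. Since $\Lambda(c,w_n)\le M$, this contradicts the last hypothesis of (2). \qed

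\subsection{Proof of Theorem \ref{T2}}\label{ss2}
The idea is to run the same descent and to change $c$ only at almost critical points, where (PSG) controls $\partial_c\Lambda$.

The substitution $I_2\to-I_2$ changes the sign of $\Lambda$, and $(I_1,I_2)\to(-I_1,-I_2)$ changes the sign of $c$. So we may assume that every $\Lambda(c,\cdot)$ is bounded below and that $\sigma=1$. Then $\partial_c\Lambda<0$ by \eqref{dL}.

\smallskip
\emph{Choice of the constants.} Let $\alpha<\bar c<\beta$ with $[\alpha,\beta]\subset\I$, and put $M:=\mu_{n,\alpha}+2$. By monotonicity in $c$, the functional $\Lambda$ is bounded below on $[\alpha,\beta]\times S$, and $\mu_{n,c}\le M-2$ for $c\in[\alpha,\beta]$. By (PSG) the set
$$K:=\{u\in S:\ \Lambda(\bar c,u)\le M,\ \partial_u\Lambda(\bar c,u)=0\}$$
is compact. Choose $0<m<L$ with $-L<\partial_c\Lambda(\bar c,\cdot)<-m$ on $K$. Fix $\delta>0$ so small that $J:=[\bar c-\delta,\bar c+\delta]\subset[\alpha,\beta]$, that $2\delta L\le1$, and that for all $c,c'\in J$ and $u\in S$
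\begin{equation}\label{ctrl}
\Lambda(c,u)\le M,\quad\|\partial_u\Lambda(c,u)\|\le4\delta\qquad\Longrightarrow\qquad-L\le\partial_c\Lambda(c',u)\le-m.
\end{equation}
This is possible. Otherwise, by (PSG), counterexamples $u$ with $\delta\to0$ would accumulate at a point of $K$, contradicting the continuity of $\partial_c\Lambda$.

Let $a\neq b$ be points of $J$, in either order. Put $\kappa:=m$ if $a<b$, and $\kappa:=L$ if $a>b$. Both inequalities in \eqref{lip} follow once we show that
\begin{equation}\label{goal}
\mu_{n,b}+\kappa b\le\mu_{n,a}+\kappa a.
\end{equation}
Set $E(c,u):=\Lambda(c,u)+\kappa c$. If $(c,u)$ satisfies the left side of \eqref{ctrl}, then by the choice of $\kappa$
\begin{equation}\label{sign}
(b-a)\,\partial_cE(c',u)\le0\qquad\text{for all }c'\in J.
\end{equation}

\smallskip
\emph{The iteration.} Let $0<\varepsilon\le1$, and take $F\in\F_n$ with $\max_F\Lambda(a,\cdot)\le\mu_{n,a}+\varepsilon$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,3\delta]$ and to $0$ on $[4\delta,\infty)$. For $u\in F$ define $(c_0,u_0):=(a,u)$ and
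$$c_{k+1}:=c_k+\chi\big(\|\partial_u\Lambda(c_k,u_k)\|\big)(b-c_k),\qquad u_{k+1}:=T(c_{k+1},u_k).$$
As functions of $u$, the $c_k$ are even, the $u_k$ are odd, and all are continuous. The sequence $\{c_k\}$ moves monotonically from $a$ towards $b$. We claim that
\begin{equation}\label{dec}
E(c_{k+1},u_{k+1})\le E(c_k,u_k)-\delta s(c_{k+1},u_k)\qquad\text{for all }k\ge0.
\end{equation}
If this holds for all smaller indices, then $E(c_k,u_k)\le E(a,u)$, whence $\Lambda(c_k,u_k)\le\Lambda(a,u)+2\delta L\le M$. So either $c_{k+1}=c_k$, or $(c_k,u_k)$ satisfies the left side of \eqref{ctrl} and \eqref{sign} applies. In both cases $E(c_{k+1},u_k)\le E(c_k,u_k)$, and Lemma \ref{step}(iii) gives \eqref{dec}.

Since $E$ is bounded below on $J\times S$, \eqref{dec} yields $\sum_ks(c_{k+1},u_k)<\infty$. By Lemma \ref{step}(ii), $(c_k,u_k)$ converges, and its limit is a zero of $s$. By Lemma \ref{step}(i), $\|\partial_u\Lambda(c_k,u_k)\|<3\delta$ for some $k$. For each $k$ this inequality defines a relatively open set of starting points $u\in F$, on which $c_i=b$ for all $i>k$. These sets cover the compact set $F$, so there is $N$ with $c_N=b$ on all of $F$.

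Finally, $u_N(F)\in\F_n$, and therefore
$$\mu_{n,b}+\kappa b\le\max_{u\in F}E(b,u_N)\le\max_{u\in F}E(a,u)\le\mu_{n,a}+\varepsilon+\kappa a.$$
Letting $\varepsilon\to0$ proves \eqref{goal}. \qed

\appendix
\section{}

For completeness we prove the two standard facts used above.

\begin{lemma}\label{dual}
For each $\ell\in X^*\setminus\{0\}$ there is a unique $j(\ell)\in S$ with $\ell(j(\ell))=\|\ell\|$. The map $j$ is odd and continuous.
\end{lemma}

\begin{proof}
If $x_k\in S$ and $\ell(x_k)\to\|\ell\|$, then $\|x_k+x_i\|\to2$ as $k,i\to\infty$, so $\{x_k\}$ converges by uniform convexity. Interlacing two such sequences shows that they all have the same limit $j(\ell)$. This gives existence and uniqueness, and uniqueness gives oddness. If $\ell_k\to\ell$, then $\ell(j(\ell_k))\ge\|\ell_k\|-\|\ell_k-\ell\|\to\|\ell\|$, so $j(\ell_k)\to j(\ell)$.
\end{proof}

\begin{lemma}\label{genus}
Each $\F_n$ is nonempty. If $F\in\F_n$ and $g:F\to S$ is odd and continuous, then $g(F)\in\F_n$. If $G\in\F_{n+1}$ and $\ell\in X^*$, then $G\cap\ker\ell\in\F_n$.
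\end{lemma}

\begin{proof}
The Borsuk--Ulam theorem says that every odd continuous map from the unit sphere of an $n$-dimensional normed space to $\R^{n-1}$ has a zero. As $\dim X=\infty$, this gives the first assertion. The second follows by composing with $g$.

For the third, $G\cap\ker\ell$ is nonempty because $G\in\F_2$. Let $h:G\cap\ker\ell\to\R^{n-1}$ be odd and continuous. Extend $h$ to $G$ by Tietze's theorem, and let $\tilde h$ be the odd part of the extension. The odd map $(\tilde h,\ell):G\to\R^n$ has a zero, and this point is a zero of $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Amann, \emph{Lusternik--Schnirelman theory and non-linear eigenvalue problems}, Math. Ann. 199 (1972), 55--72.

\bibitem{C} J. Caristi, \emph{Fixed point theorems for mappings satisfying inwardness conditions}, Trans. Amer. Math. Soc. 215 (1976), 241--251.

\bibitem{CDM} J.-N. Corvellec, M. Degiovanni and M. Marzocchi, \emph{Deformation properties for continuous functionals and critical point theory}, Topol. Methods Nonlinear Anal. 1 (1993), 151--171.

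\bibitem{G} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge University Press, 1993.

\bibitem{GT} C. Grumiau and C. Troestler, \emph{Convergence of a mountain pass type algorithm for strongly indefinite problems and systems}, arXiv:1301.1456.

\bibitem{I} Y. Il'yasov, \emph{On extreme values of Nehari manifold method via nonlinear Rayleigh's quotient}, Topol. Methods Nonlinear Anal. 49 (2017), 683--714.

\bibitem{LRS} E. J. F. Leite, H. Ramos Quoirin and K. Silva, \emph{Some applications of the Nehari manifold method to functionals in $C^1(X\setminus\{0\})$}, arXiv:2409.05138.

\bibitem{RSS} H. Ramos Quoirin, G. Siciliano and K. Silva, \emph{Critical points with prescribed energy for a class of functionals depending on a parameter: existence, multiplicity and bifurcation results}, Nonlinearity (2024), doi:10.1088/1361-6544/ad39dd. Statement numbers refer to arXiv:2202.10175.

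\bibitem{QSS} H. Ramos Quoirin, J. Silva and K. Silva, \emph{Zero energy critical points of functionals depending on a parameter}, Differential Integral Equations 36 (2023), 413--436.

\bibitem{Sz} A. Szulkin, \emph{Ljusternik--Schnirelmann theory on $C^1$-manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 119--139.

\bibitem{Z} E. Zeidler, \emph{Lectures on Lyusternik--Schnirelman theory for indefinite nonlinear eigenvalue problems and its applications}, in: Nonlinear Analysis, Function Spaces and Applications, Teubner, Leipzig, 1979, 176--219.

\end{thebibliography}

\end{document}
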